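\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ai}{\mathrm{Ai}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title{Shock fluctuations in last passage percolation with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study last passage percolation with i.i.d.\ weights of a general law, that is, TASEP with general waiting times. For exponential weights, the passage time at a shock is known to be asymptotically the maximum of two independent random variables. We prove this decoupling without solvability, for arbitrary boundary data and in total variation. We need the limit shape to have four extreme points between the two characteristics. This holds whenever the shock is strong enough, and for every shock if the shape is differentiable. It follows that the shock position is distributed asymptotically as a difference of two independent flat passage times. We also prove a Slepian inequality, valid at finite time for all weights, and deduce it for the Airy$_1$ and Airy$_2$ processes. It implies that under critical scaling the shock distribution decreases strictly from $F_{\rm GOE}$ to $F_{\rm GOE}^2$, as Ferrari and Nejjar observed numerically.
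\end{abstract}

\section{Introduction}
Last passage percolation (LPP) on $\Z^2$ with i.i.d.\ weights describes a totally asymmetric simple exclusion process (TASEP) in which a particle, once its target site is free, waits for a random time of a given law before it jumps. For exponential waiting times the model is exactly solvable. For a general law there are no formulas, and even the order of the fluctuations is unknown.

On the hydrodynamic scale, shocks form where two characteristics meet. With Bernoulli initial data, the TASEP shock inherits Gaussian fluctuations of order $t^{1/2}$ from the initial condition~\cite{FF94}. For deterministic data, Ferrari and Nejjar~\cite{FN15a} found a different picture. The fluctuations have order $t^{1/3}$, and the passage time is asymptotically the maximum of two \emph{independent} variables, one for each characteristic. The shock position is governed by their difference~\cite{FN17,FGN19,FN24}. Quantitative bounds are given in~\cite{Nej18}, and related results for ASEP and for the KPZ fixed point in~\cite{Nej21,DS25}.

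This decoupling is expected to be universal, and \cite{FN15a} contains a theorem for generic LPP models. It assumes that both passage times have limit laws on the scale $t^{1/3}$, that there is slow decorrelation along characteristics, and that the maximizers do not cross until they are mesoscopically close to the endpoint. These hypotheses are known only for special weights.

The onset of decoupling was studied in~\cite{FN15b}, where the strength of the shock is scaled critically, as $at^{-1/3}$. This leads to a family of distribution functions $G_a$, with $G_0$ the GOE Tracy--Widom distribution. On numerical evidence, \cite{FN15b} proposed that $G_a$ converges to $G_0^2$ as $a\to\infty$, and that it decreases in $a$. The convergence was proved by Quastel and Rahman~\cite{QR20}. To our knowledge the monotonicity has remained open.

Here we prove decoupling for general weights with no hypothesis on fluctuations (Theorem~\ref{ThmMain}). The passage time is \emph{equal} to the maximum of two independent variables with probability tending to one, uniformly in the boundary data. This form of the statement appears to be new for exponential weights too. It identifies the law of the shock position in terms of the flat problem (Theorem~\ref{ThmShock}), and it covers the two-speed model of~\cite{FN15a,FN15b} (Corollary~\ref{CorTwoSpeed}). We then prove a Slepian inequality for arbitrary weights and for the Airy processes (Theorem~\ref{ThmSlepian}), which settles the monotonicity of $G_a$ (Theorem~\ref{ThmMonotone}). For general weights we do not obtain the exponent $1/3$ or the Tracy--Widom law of the individual factors, and we do not determine the critical scale.

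Both proofs cut the environment along a competition interface. The interface can be explored one row at a time, so the weights on its two sides may be taken from independent environments, or shifted against each other, without changing their law. The shift adapts Liggett's coupling for spread-out initial sets in the contact process~\cite[Theorem~VI.1.9]{Lig85}. Slow decorrelation is replaced by two estimates. The first shows that the two maximizers interact only within a bounded distance of the endpoint. It uses path crossing~\cite{Alm98} and the averaging familiar from Busemann functions~\cite{Hof05,DH14,GRS17}. The second shows that a bounded perturbation rarely changes the winner, and is a variant of the fluctuation lower bounds of~\cite{NP95,BC20}.

Section~\ref{SectResults} introduces the model and states the results. Decoupling is proved in Section~\ref{SectAsympt} and monotonicity in Section~\ref{SectMono}. The appendix expresses $G_a$ through the Airy$_2$ process.

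\section{Model and results}\label{SectResults}
We use the coordinates $(x,t)=(i-j,i+j)$, so that $\Z^2$ becomes $\Lb=\{(x,t)\in\Z^2:x+t\textrm{ even}\}$. Paths have steps $(\pm1,1)$, and \emph{row} $t$ is the set of sites with second coordinate $t$. The weights $\omega(p)$, $p\in\Lb$, are i.i.d. Unless stated otherwise, we assume that
\begin{equation}\label{eqWeights}
\omega\geq0,\quad \E\,\omega^{2+\delta}<\infty\textrm{ for some }\delta>0,\quad \Pb(\omega=\operatorname{ess\,sup}\omega)=0.
\end{equation}
The last condition holds for all continuous laws and all unbounded laws.

Let $T(q,p)$ be the largest weight of a path from $q$ to $p$, where $\omega(q)$ is counted and $\omega(p)$ is not. We set $T(p,p)=0$, and $T(q,p)=-\infty$ if there is no path. A \emph{source} is a function $f:\Lb\to\R\cup\{-\infty\}$ whose support $\{f>-\infty\}$ lies above some row. It generates the \emph{height function}
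\begin{equation}
h(p)=\max_q\{f(q)+T(q,p)\}.
\end{equation}
A maximizing path is called a \emph{geodesic} of $h$. We have $h(q')\geq h(q)+T(q,q')$ for all $q,q'$, with equality if $q$ precedes $q'$ on a geodesic.

Let $o=(0,0)$. We write the points of its backward cone $\cC$ as $q=(y,-k)$ with $|y|\leq k$, and we call $k$ the \emph{distance} and $y/k$ the \emph{direction} of $q$.

\subsection{Macroscopic behavior}
By Martin's shape theorem~\cite{Mar04}, there is a continuous, concave, even function $g:[-1,1]\to\R$ such that
\begin{equation}\label{eqShape}
\lim_{k\to\infty}\max_{|y|\leq k}\big|k^{-1}T((y,-k),o)-g(y/k)\big|=0\quad\textrm{a.s.}
\end{equation}
Moreover, $g(1-u)-g(1)\sim\sqrt{2u\operatorname{Var}\omega}$ as $u\downarrow0$. For exponential weights, $g(c)=1+\sqrt{1-c^2}$.

The \emph{flat solution} with slope $\theta$ is generated by the source $\theta x$ on row $0$. To first order it equals $\theta x+v(\theta)t$, where
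\begin{equation}\label{eqV}
v(\theta)=\max_{|c|\leq1}\{g(c)+\theta c\}.
\end{equation}
The maximizers in \eqref{eqV} are the \emph{characteristic directions} of $\theta$. For $\theta_-<\theta_+$, the source $\max\{\theta_-x,\theta_+x\}$ creates a shock with speed
\begin{equation}\label{eqSpeed}
w=-\frac{v(\theta_+)-v(\theta_-)}{\theta_+-\theta_-}.
\end{equation}

\begin{defin}
A direction $c\in(-1,1)$ is \emph{extreme} if $g$ is not affine in any neighborhood of $c$. A pair $\theta_-<\theta_+$ is \emph{admissible} if at least four extreme directions lie strictly between the characteristic directions of $\theta_-$ and those of $\theta_+$.
\end{defin}

\begin{remark}\label{RemAdm}
\leavevmode
\begin{itemize}
\item[(a)] For every law satisfying \eqref{eqWeights} and every $\theta_-$, all sufficiently large $\theta_+$ are admissible. Indeed, the square root singularity of $g$ forces the extreme directions to accumulate at $1$. The characteristic directions of $\theta$ are smaller than $1$, and tend to $1$ as $\theta\to\infty$.
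\item[(b)] If $g$ is differentiable on $(-1,1)$, then $g'$ takes every value between $-\theta_+$ and $-\theta_-$, so \emph{every} pair is admissible. Differentiability is expected to hold in general.
\end{itemize}
\end{remark}

\subsection{Decoupling at shocks}
For $-1<c_-<c_+<1$ define the sectors
\begin{equation}
S_n^-=\{q\in\cC:k\geq n,\ y\leq c_-k\},\qquad S_n^+=\{q\in\cC:k\geq n,\ y\geq c_+k\}.
\end{equation}
Our main result is proved in Section~\ref{SectAsympt}.

\begin{thm}\label{ThmMain}
Suppose that $(c_-,c_+)$ contains at least four extreme directions. Then there is a sequence $\e_n\to0$, depending only on $c_\pm$ and on the law of the weights, with the following property. Let $f^\pm$ be any sources with finite, non-empty support in $S_n^\pm$, and let
\begin{equation}
L^\pm=\max_q\{f^\pm(q)+T(q,o)\}.
\end{equation}
One can couple $(L^-,L^+)$ with \emph{independent} variables $\tilde L^-\stackrel{d}{=}L^-$ and $\tilde L^+\stackrel{d}{=}L^+$ so that $L^-\vee L^+\leq\tilde L^-\vee\tilde L^+$ and, with probability at least $1-\e_n$,
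\begin{equation}\label{eqMain}
L^-\vee L^+=\tilde L^-\vee\tilde L^+\qquad\textrm{and}\qquad L^+>L^-\iff\tilde L^+>\tilde L^-.
\end{equation}
In particular, for all $s_-,s_+\in\R$,
\begin{equation}\label{eqProduct}
0\leq\Pb(L^-\leq s_-,L^+\leq s_+)-\Pb(L^-\leq s_-)\Pb(L^+\leq s_+)\leq\e_n.
\end{equation}
\end{thm}

Nothing is assumed about the values of $f^\pm$. For example, \eqref{eqProduct} says that point-to-point passage times in two such directions are asymptotically independent. For a general initial profile, \eqref{eqShape} allows us to discard the sources that are not macroscopically optimal. The theorem then applies at every shock whose incoming characteristics enclose four extreme directions.

Next let $h$ be generated by $\max\{\theta_-x,\theta_+x\}$ on row $0$. The \emph{shock position} $Z_n$ is the smallest $x$ such that all geodesics to $(x,n)$ start to the right of the origin. This is the competition interface, the LPP counterpart of the second class particle.

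\begin{thm}\label{ThmShock}
Let $\theta_-<\theta_+$ be admissible. One can couple $h$ with two independent flat solutions $\tilde h^\pm$, of slopes $\theta_\pm$, so that $h\leq\tilde h^-\vee\tilde h^+$ everywhere and
\begin{equation}\label{eqShock1}
\begin{aligned}
\lim_{n\to\infty}\inf_x\Pb\Big(&h(x,n)=\tilde h^-(x,n)\vee\tilde h^+(x,n),\\
&\textrm{and }Z_n\leq x\iff\tilde h^+(x,n)>\tilde h^-(x,n)\Big)=1.
\end{aligned}
\end{equation}
Let $\chi_n^\pm$ be independent copies of $\tilde h^\pm(x,n)-\theta_\pm x-v(\theta_\pm)n$, whose laws do not depend on $x$. Then
\begin{equation}\label{eqShock2}
\lim_{n\to\infty}\sup_{z\in\R}\left|\Pb(Z_n-wn\leq z)-\Pb\left(\frac{\chi_n^--\chi_n^+}{\theta_+-\theta_-}\leq z\right)\right|=0.
\end{equation}
Moreover, $\sup_z\Pb(|Z_n-z|\leq R_n)\to0$ whenever $R_n=o(\sqrt{\log n})$.
\end{thm}

No normalization appears in \eqref{eqShock2}. Any bound or limit theorem for the flat problem therefore passes directly to the shock. The coupling in \eqref{eqShock1} is the same for all $(x,n)$, so it also gives the joint laws at several space-time points.

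Finally consider the two-speed model of~\cite{FN15a,FN15b} with general waiting times. The source is $0$ on row $0$, and the weights in the region $\{x\geq t\}$ are divided by $\alpha\in(0,1)$. Let $\theta_\alpha>0$ solve $\theta_\alpha+v(\theta_\alpha)=v(0)/\alpha$, and let $w$ be given by \eqref{eqSpeed} for the pair $(0,\theta_\alpha)$. For exponential weights, $w=\alpha-1$.

\begin{cor}\label{CorTwoSpeed}
Let $L_n^-$ and $L_n^+$ be the passage times from $\{x<0\}$ and $\{x\geq0\}$ on row $0$ to $p_n=(x_n,n)$, where $x_n/n\to w$. Suppose that $(0,\theta_\alpha)$ is admissible, as it is for all small enough $\alpha$. Then the total variation distance between $L_n^-\vee L_n^+$ and the maximum of independent copies of $L_n^-$ and $L_n^+$ tends to $0$.
\end{cor}

\subsection{Critical scaling regime}
We now show that decoupling sets in monotonically. By analogy with Gaussian processes whose covariance decreases~\cite{Sle62}, we say that a process $Y$ \emph{satisfies Slepian's inequality} if
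\begin{equation}\label{eqSlepian}
\Pb\bigg(\bigcap_{i=1}^m\{Y(y_i)\leq s_i\}\bigg)\leq\Pb\bigg(\bigcap_{i=1}^m\{Y(x_i)\leq s_i\}\bigg)
\end{equation}
for all $s_1,\ldots,s_m\in\R$ and all points with $y_{i+1}-y_i\geq x_{i+1}-x_i>0$ for every $i<m$.

\begin{thm}\label{ThmSlepian}
\leavevmode
\begin{itemize}
\item[(a)] Let the weights be independent real random variables whose law depends only on the row; \eqref{eqWeights} is not needed. If $h$ is the flat solution with slope $\theta$, then $x\mapsto h(x,n)-\theta x$ satisfies Slepian's inequality for every $n$.
\item[(b)] The Airy$_1$ process $\cA_1$ and the Airy$_2$ process $\cA_2$ satisfy Slepian's inequality.
\end{itemize}
\end{thm}

By Hoeffding's covariance formula, the case $m=2$ shows that the covariance of each of these processes, when it exists, is non-increasing in the distance.

Let $\cM_a$ be the limit process of~\cite[Definition~2.1]{FN15b}. It describes the two-speed TASEP at time $t$ when $\alpha=1-2a(t/2)^{-1/3}$. Put $G_a(s)=\Pb(\cM_a(0)\leq2^{1/3}s)$, and let $F_1$ be the GOE Tracy--Widom distribution function, so that $G_0(s)=F_1(2s)$. The next result confirms the observation in Section~2.4 of~\cite{FN15b}.

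\begin{thm}\label{ThmMonotone}
For all $s\in\R$ and $0\leq a<b$,
\begin{equation}
G_a(s)>G_b(s)>F_1(2s)^2.
\end{equation}
\end{thm}

\section{Asymptotic analysis - Proof of Theorems~\ref{ThmMain} and~\ref{ThmShock}}\label{SectAsympt}
In Section~\ref{SectCoupling} we construct the coupling. In Section~\ref{SectProofs} we deduce the theorems from two estimates, which are proved in Sections~\ref{SectLocal} and~\ref{SectSmallBall}.

\subsection{Finite time coupling}\label{SectCoupling}
Let $f^\pm$ be sources, and let $\omega^\pm$ be two independent copies of the field of weights. Denote by $\tilde h^\pm$ the height function of $f^\pm$ in the field $\omega^\pm$. Thus $\tilde h^-$ and $\tilde h^+$ are independent.

We construct a third field $\omega$ row by row, starting below the supports of $f^\pm$. Denote by $h^\pm$ the height function of $f^\pm$ in the field $\omega$, and put $h=h^-\vee h^+$. On a given row, $h^\pm$ depend only on the weights in earlier rows. We may therefore set
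\begin{equation}
\sigma(p)=\begin{cases}+,&h^+(p)>h^-(p),\\-,&\textrm{otherwise},\end{cases}
\qquad\quad\omega(p)=\omega^{\sigma(p)}(p).
\end{equation}

\begin{prop}\label{PropCoupling}
The field $\omega$ is i.i.d.\ with the given law, and the following hold.
\begin{itemize}
\item[(a)] $h(p)\leq\tilde h^{\sigma(p)}(p)$ for all $p$.
\item[(b)] If $\tilde h^->\tilde h^+$ at all points of a geodesic of $\tilde h^-$ ending at $p$, then $\sigma(p)=-$ and $h(p)=\tilde h^-(p)$. The same holds with the signs exchanged.
\end{itemize}
\end{prop}
\begin{proof}
Given the earlier rows of $\omega^\pm$, the signs on a row are known and the weights $\omega^\pm$ on that row are i.i.d. This proves the first claim.

We prove (a) by induction on the row. Let $\sigma=\sigma(p)$, so that $h(p)=h^\sigma(p)$. The claim is clear if this value is $f^\sigma(p)$ or $-\infty$. Otherwise $h^\sigma(p)=h^\sigma(q)+\omega(q)$ for a neighbor $q$ in the previous row. Since $h^{-\sigma}(p)\geq h^{-\sigma}(q)+\omega(q)$, we have
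\[
h^\sigma(q)-h^{-\sigma}(q)\geq h^\sigma(p)-h^{-\sigma}(p),
\]
and hence $\sigma(q)=\sigma$. Therefore $h(p)=h(q)+\omega^\sigma(q)\leq\tilde h^\sigma(q)+\omega^\sigma(q)\leq\tilde h^\sigma(p)$.

For (b), let $q_0,\ldots,q_r=p$ be the geodesic. We have $h(q_0)\geq f^-(q_0)=\tilde h^-(q_0)$. Suppose that $h(q_i)\geq\tilde h^-(q_i)$. Then $h(q_i)>\tilde h^+(q_i)$, so (a) gives $\sigma(q_i)=-$ and $h(q_i)=\tilde h^-(q_i)$. If $i<r$, it follows that $h(q_{i+1})\geq\tilde h^-(q_i)+\omega^-(q_i)=\tilde h^-(q_{i+1})$, and the induction continues.
\end{proof}

\subsection{Decoupling}\label{SectProofs}
We need the following two estimates.

\begin{prop}[Cost of the wrong direction]\label{PropLocal}
Suppose that $(c_-,c_+)$ contains four extreme directions. There are $c_*\in(c_-,c_+)$ and $\kappa>0$, and for each $\e>0$ an integer $K$, such that the following holds. If $H$ is generated by a source with finite, non-empty support in $S_K^-$, then with probability at least $1-\e$,
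\begin{equation}\label{eqLocal}
H(o)-H(q)\geq k\,(g(y/k)+\kappa)
\end{equation}
for all $q\in\cC$ with $k\geq K$ and $y\geq c_*k$. For a source in $S_K^+$ the same holds for $y\leq c_*k$.
\end{prop}

\begin{prop}[Small ball estimate]\label{PropSmallBall}
If $R_n=o(\sqrt{\log n})$, then
\[
\Pb(s\leq H(o)\leq s+R_n)\to0,
\]
uniformly in $s\in\R$ and in all $H$ generated by a source with finite, non-empty support in $\cC\cap\{k\geq n\}$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
We use the coupling of Section~\ref{SectCoupling}, with $L^\pm=h^\pm(o)$ and $\tilde L^\pm=\tilde h^\pm(o)$. The inequality between the maxima is Proposition~\ref{PropCoupling}(a).

Fix $\e>0$, and let $T^\pm$ denote passage times in $\omega^\pm$. By Proposition~\ref{PropLocal} and \eqref{eqShape}, there is a $K$ such that, for all $n\geq K$, the following hold with probability at least $1-3\e$ for all $q\in\cC$ with $k\geq K$:
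\begin{itemize}
\item[(i)] $\tilde h^-$ satisfies \eqref{eqLocal} if $y\geq c_*k$;
\item[(ii)] $\tilde h^+$ satisfies \eqref{eqLocal} if $y\leq c_*k$;
\item[(iii)] $T^\pm(q,o)<k\,(g(y/k)+\kappa)$.
\end{itemize}
Let $\Sigma$ be the sum of the weights $\omega^-$ and $\omega^+$ at the points of $\cC$ with $k<K$, and put $D=\tilde h^--\tilde h^+$.

Suppose that (i)--(iii) hold and $D(o)>\Sigma$. Let $q$ lie on a geodesic of $\tilde h^-$ to $o$, so that $\tilde h^-(o)-\tilde h^-(q)=T^-(q,o)$. If $k\geq K$, then (i) and (iii) force $y<c_*k$. Now (ii) and (iii) give
\[
\tilde h^+(o)-\tilde h^+(q)>T^-(q,o)=\tilde h^-(o)-\tilde h^-(q),
\]
that is, $D(q)>D(o)$. If $k<K$, then $T^-(q,o)\leq\Sigma$ and $\tilde h^+(q)\leq\tilde h^+(o)$, so $D(q)\geq D(o)-\Sigma$. Thus $D>0$ along the whole geodesic, and Proposition~\ref{PropCoupling}(b) gives \eqref{eqMain}. The case $D(o)<-\Sigma$ is symmetric.

Choose $R$ with $\Pb(\Sigma>R)\leq\e$. Since $\tilde L^-$ and $\tilde L^+$ are independent, \eqref{eqMain} fails with probability at most
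\[
4\e+\sup_s\Pb(s\leq\tilde L^-\leq s+2R).
\]
By Proposition~\ref{PropSmallBall} the last term tends to $0$, uniformly in the sources. Since $\e$ is arbitrary, this proves \eqref{eqMain}. Applying the result to the sources $f^\pm-s_\pm$ gives \eqref{eqProduct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmShock}]
We use the coupling of Section~\ref{SectCoupling} with $f^\pm(x,0)=\theta_\pm x$ on the whole row. First we relate $\sigma$ to $Z_n$. We have $h^-(p)\geq h^+(p)$ if and only if some geodesic of $h$ to $p$ starts at a site $x\leq0$. If this holds at $(x',n)$, it also holds at $(x,n)$ for $x<x'$. Indeed, a geodesic to $(x,n)$ that starts at a positive site meets the one to $(x',n)$, and we may exchange their initial parts. Hence
\begin{equation}\label{eqZsigma}
\{Z_n\leq x\}=\{\sigma(x,n)=+\}.
\end{equation}

Choose $c_-<c_+$ strictly between the characteristic directions of $\theta_-$ and $\theta_+$, enclosing four extreme directions. Translate $(x,n)$ to $o$. This changes the law of $\tilde h^\pm$ only by additive constants, so all estimates below are uniform in $x$. Sources outside $\cC$ do not affect the heights in $\cC$.

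It suffices to check (i) and (ii) of the previous proof, with a smaller $\kappa$. The rest of that proof then gives \eqref{eqShock1}. In $\cC$ write $\tilde h^-=H'\vee H''$, where $H'$ uses the sources with direction at most $c_-$, and $H''$ uses the others. There is a $\kappa'>0$ with $g(c)+\theta_-c\leq v(\theta_-)-3\kappa'$ for all $c\geq c_-$. By \eqref{eqShape}, with probability tending to one,
\[
H''(o)\leq\tilde h^-(o)-2\kappa'n,\qquad\textrm{and thus}\qquad\tilde h^-(o)=H'(o).
\]
Proposition~\ref{PropLocal} applies to $H'$. For $H''$, take $K$ so large that, with probability at least $1-\e$, we have $T^-(q,o)\geq k(g(y/k)-\kappa')$ for all $k\geq K$. Then, for $K\leq k\leq n$,
\[
\tilde h^-(o)-H''(q)\geq T^-(q,o)+2\kappa'n\geq k\,(g(y/k)+\kappa').
\]
This gives (i), and (ii) is symmetric.

By \eqref{eqShock1}, uniformly over the sites $x$ of row $n$,
\[
\Pb(Z_n\leq x)=\Pb\big(\chi_n^--\chi_n^+<(\theta_+-\theta_-)(x-wn)\big)+o(1).
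\]
By Proposition~\ref{PropSmallBall} and independence, $\chi_n^--\chi_n^+$ gives vanishing mass to all intervals of length $o(\sqrt{\log n})$. This yields \eqref{eqShock2} and the last claim.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorTwoSpeed}]
Along a path, $x-t$ never increases. Hence $L_n^-$ uses no slow weights, and a path contributing to $L_n^+$ leaves the slow region once, at a point $(t-2,t)$. Thus $L_n^+$ is the height at $p_n$ of a source $f^+$ on these points. Here $f^+(t-2,t)$ is the passage time from row $0$ to $(t-1,t-1)$, including the last weight. This source depends only on the slow weights.

The function $t\mapsto f^+(t-2,t)$ is non-decreasing, and $f^+(t-2,t)/t\to v(0)/\alpha=\theta_\alpha+v(\theta_\alpha)$ in probability. Consider its sources $q=p_n+(y,-k)$ with $|y|\leq k$. By \eqref{eqShape}, uniformly in $q$ and in probability,
\[
f^+(q)+T(q,p_n)=\theta_\alpha x_n+v(\theta_\alpha)n-k\big[v(\theta_\alpha)-\theta_\alpha y/k-g(y/k)\big]+o(n).
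\]
These points have $k\geq n/3$, and their directions fill out $[-w,1]$. By convexity of $v$, this interval contains the characteristic directions of $\theta_\alpha$. Likewise, the directions of the sources of $L_n^-$ fill out $[-1,-w]$, which contains the characteristic direction $0$ of the slope $0$.

Choose $c_\pm$ as in the previous proof. With probability tending to one, the maxima defining $L_n^\pm$ are attained in $p_n+S^\pm_{n/3}$. Delete all other sources, condition on $f^+$, and apply Theorem~\ref{ThmMain}. Finally, $\theta_\alpha\to\infty$ as $\alpha\to0$, so small $\alpha$ is admissible by Remark~\ref{RemAdm}(a).
\end{proof}

\subsection{Proof of Proposition~\ref{PropLocal}}\label{SectLocal}
We compare $H$ with a flat solution started far in the past. Fix $c\in(-1,1)$ at which $g$ is differentiable. Put $\theta=-g'(c)$ and $v=v(\theta)=g(c)+\theta c$. Let $B^N$ be generated by the source $\theta x$ on row $-N$. The process $x\mapsto B^N(x,0)-\theta x$ is stationary.

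\begin{lem}\label{LemSlope}
For each $\e>0$ there are an even $m\geq2$ and infinitely many $N$ such that $X_N=B^N(m,0)-B^N(o)-\theta m$ satisfies $\E|X_N|\leq\e m$.
\end{lem}
\begin{proof}
Let $a_N=\E B^N(o)$. Starting from $o$, choose an optimal path backwards through $N$ rows, and repeat from the point reached. This bounds $B^{jN}(o)$ from below by a sum of $j$ independent copies of $B^N(o)$. Since $B^{jN}(o)/(jN)\to v$ by \eqref{eqShape}, the law of large numbers gives
\begin{equation}\label{eqaN}
a_N\leq Nv.
\end{equation}

Let $\delta=\e/5$, and fix $c'\in(c,1)$ with $g(c)-g(c')\leq(\theta+\delta)(c'-c)$. For large $k$, take lattice points $q=(y,-k)$ and $q'=(y',-k)$ with $|y-ck|\leq1$ and $|y'-c'k|\leq1$, and put $m=y'-y$. For $B=B^{N+k}$ we have
\[
B(o)\geq\max\{B(q)+T(q,o),\,B(q')+T(q',o)\}.
\]
The two passage times are independent of $B(q)$ and $B(q')$. By \eqref{eqShape} and Fatou's lemma, their means are at least $kg(c)-o(k)$ and $kg(c')-o(k)$. Further, $\E B(q)=a_N+\theta y$, and $B(q')-B(q)$ has the law of $X_N+\theta m$. Jensen's inequality gives
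\begin{align*}
a_{N+k}&\geq a_N+\theta y+kg(c)+\E\big(X_N+\theta m-k(g(c)-g(c'))\big)_+-o(k)\\
&\geq a_N+kv+\E(X_N)_+-\delta m-o(k),
\end{align*}
where $o(k)$ does not depend on $N$. Fix $k$ so large that this error is at most $\delta m$. By telescoping and \eqref{eqaN}, $\sum_{N<J}(a_{N+k}-a_N)\leq Jkv+O(1)$ as $J\to\infty$. Hence $\liminf_N\E(X_N)_+\leq2\delta m$. Since $\E X_N=0$, we have $\E|X_N|=2\,\E(X_N)_+$, and the claim follows.
\end{proof}

\begin{lem}\label{LemPlane}
For each $\e>0$ there are a $K$ and infinitely many $N$ such that, with probability at least $1-\e$,
\begin{equation}\label{eqPlane}
B^N(o)-B^N(q)\geq kv-\theta y-\e k\quad\textrm{for all }q\in\cC\textrm{ with }K\leq k\leq N.
\end{equation}
\end{lem}
\begin{proof}
Let $\delta=\e/4$. By Lemma~\ref{LemSlope}, choose $m$ and infinitely many $N$ with $\E|X_N|\leq\delta^2m$. Apply the maximal ergodic inequality to the absolute values of the centered increments of $B^N(\cdot,0)$ over steps of length $m$, on each side of $0$. With probability at least $1-2\delta$,
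\begin{equation}\label{eqMaximal}
|B^N(x,0)-B^N(o)-\theta x|\leq\delta|x|\quad\textrm{for all }x\in m\Z.
\end{equation}

For $q\in\cC$ choose $x=x(q)\in m\Z$ with $|x-(y-ck)|\leq m$. We claim that for some $b>0$ and all large $k$,
\begin{equation}\label{eqLowerTail}
\Pb\big(T(q,(x,0))<k(g(c)-\delta)\big)\leq e^{-bk}.
\end{equation}
Cut the segment from $q$ to $(x,0)$ into pieces with integer durations in $[\ell,2\ell]$, and move each cutting point by at most $1$ to a lattice point. If $k\geq2m\ell$, a piece of duration $\ell'$ has backward displacement within $3$ of $c\ell'$. For large fixed $\ell$, its mean passage time is therefore at least $\ell'(g(c)-\delta/2)$. The passage times of the pieces are independent and non-negative, and only finitely many laws occur. Their sum is at most $T(q,(x,0))$, so \eqref{eqLowerTail} follows from Chernoff's bound.

There are $k+1$ points of $\cC$ at distance $k$. So for large $K$, not depending on $N$, none of the events in \eqref{eqLowerTail} with $k\geq K$ occurs, with probability at least $1-\delta$. In that case \eqref{eqMaximal} and $|x|\leq2k+m$ give
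\[
B^N(o)-B^N(q)\geq T(q,(x,0))-\theta x-\delta|x|\geq kv-\theta y-3\delta k-(|\theta|+\delta)m.
\]
Increasing $K$ yields \eqref{eqPlane}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropLocal}]
Choose $c_-<c<c_*<c'<c_+$ so that each of the four open intervals between these points contains an extreme direction, and $g$ is differentiable at $c$ and $c'$. We treat a source in $S_K^-$ using $c$. The other case is the mirror image, using $c'$.

The function $\psi(u)=v-\theta u-g(u)$ is convex and non-negative, and $\psi(c)=0$. It vanishes at $u$ only if $g$ is affine between $c$ and $u$. Hence there is a $\kappa>0$ with $\psi\geq2\kappa$ outside $(c_-,c_*)$.

We may assume that $\e<\kappa$. By Lemma~\ref{LemPlane} and \eqref{eqShape}, there are a $K$ and infinitely many $N$ such that, with probability at least $1-\e$, the function $B=B^N$ satisfies
\begin{equation}\label{eqBarrier}
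B(o)-B(q)\geq k\,(g(y/k)+\kappa)>T(q,o)
\end{equation}
for all $q\in\cC$ with $K\leq k\leq N$ and $y/k\notin(c_-,c_*)$. Take $N$ larger than the distances of all sources of $H$. On this event, a geodesic $\beta$ of $B$ to $o$ has its direction in $(c_-,c_*)$ at all distances in $[K,N]$.

Let $q\in\cC$ have $k\geq K$ and $y\geq c_*k$. We may assume that $H(q)>-\infty$, so that $k\leq N$. A geodesic of $H$ to $q$ starts to the left of $\beta$ and ends to its right. The two paths therefore share a site $z$, and
\begin{align*}
H(q)&=H(z)+T(z,q)\leq H(z)+B(q)-B(z),\\
H(o)&\geq H(z)+T(z,o)=H(z)+B(o)-B(z).
\end{align*}
Thus $H(o)-H(q)\geq B(o)-B(q)$, and \eqref{eqBarrier} gives \eqref{eqLocal}.
\end{proof}

\subsection{Proof of Proposition~\ref{PropSmallBall}}\label{SectSmallBall}
By \eqref{eqWeights} there are $b$ and $\delta>0$ with $\Pb(\omega>b)\leq1/64$ and $\pi=\Pb(\omega>b+\delta)>0$. Call a site \emph{low} if its weight is at most $b$. Put $\eta=(R_n+1)^{1/2}(\log n)^{-3/4}$, so that
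\begin{equation}\label{eqEta}
\eta^2\log n\to0\qquad\textrm{and}\qquad\frac{\eta\log n}{R_n+1}\to\infty.
\end{equation}
Fix $m\geq1$, and define fields $\omega=\omega_0\leq\omega_1\leq\dots\leq\omega_m$ as follows. To pass from $\omega_j$ to $\omega_{j+1}$, select each site of $\cC$ at distance $k\in[1,n]$ independently with probability $\eta/k$. Replace each selected weight by its maximum with a fresh copy of $\omega$. Let $H_j$ be the height at $o$ in the field $\omega_j$. All error terms below are uniform in $s$ and in the source.

(a) \emph{The fields have almost the same law.} Let $\Phi$ be the distribution function of $\omega$. A weight of $\omega_j$ at distance $k$ has distribution function $\Psi\circ\Phi$, where $\Psi(u)=u\,(1-(1-u)\eta/k)^j$. On $[0,1]$ we have $|\Psi'-1|\leq m\eta/k$, so the density of this weight with respect to the original law is within $m\eta/k$ of $1$. The density of the whole field thus has second moment at most
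\[
\prod_{k=1}^n(1+m^2\eta^2/k^2)^{k+1}\leq e^{2m^2\eta^2(1+\log n)}\to1.
\]
Hence the total variation distance between $\omega_j$ and $\omega$ tends to $0$.

(b) \emph{Each step raises the height.} Let $\mathcal G$ be the event that, for all $k\in[\sqrt n,n]$, every path to $o$ has at least $k/2$ low sites at distances $1,\ldots,k$. A union bound over paths and subsets gives
\[
\Pb(\mathcal G^c)\leq\sum_{k\geq\sqrt n}2^k\,2^k\,64^{-k/2}\to0.
\]
By (a), $\omega_j\in\mathcal G$ with probability tending to one. Given such an $\omega_j$, fix a geodesic for $H_j$. It has a site at each distance $1,\ldots,n$. By summation by parts, the sum of $1/k$ over those that are low is at least $\frac15\log n$ for large $n$. In the next step, each of these gains at least $\delta$ with probability at least $\pi\eta/k$, independently of the others. By \eqref{eqEta} and Chebyshev's inequality, $H_{j+1}>H_j+R_n$ with probability tending to one.

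By (b), with probability tending to one, at most one of $H_0,\ldots,H_m$ lies in $[s,s+R_n]$. Together with (a) this gives $(m+1)\,\Pb(s\leq H_0\leq s+R_n)\leq1+o(1)$. Since $m$ is arbitrary, the proof is complete.\qed

\section{Monotonicity - Proof of Theorems~\ref{ThmSlepian} and~\ref{ThmMonotone}}\label{SectMono}
\subsection{Finite time inequality}
\begin{proof}[Proof of Theorem~\ref{ThmSlepian}(a)]
Set $U_n(x_i)=-s_i$, and $U_n=-\infty$ elsewhere on row $n$. For $t=n-1,\ldots,0$ define
\begin{equation}\label{eqBackward}
U_t(x)=\omega(x,t)+\max_{e=\pm1}\{U_{t+1}(x+e)-\theta e\}.
\end{equation}
Then $\max_xU_0(x)=\max_i\{h(x_i,n)-\theta x_i-s_i\}$. Define $U'$ in the same way from the points $y_i$ and a field $\omega'$. We construct $\omega'$ with the law of $\omega$, together with non-decreasing functions $d_t$ with values in $2\Z$, such that
\begin{equation}\label{eqShift}
U'_t(x+d_t(x))\geq U_t(x)\quad\textrm{for all }x\textrm{ on row }t.
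\end{equation}
At $t=0$ this gives $\max U_0'\geq\max U_0$, which implies \eqref{eqSlepian}.

The numbers $y_i-x_i$ are non-decreasing in $i$. We may thus choose a non-decreasing $d_n$ with $d_n(x_i)=y_i-x_i$, and \eqref{eqShift} holds for $t=n$. Given $d_{t+1}$, let $e(x)$ be the smallest maximizing sign in \eqref{eqBackward}, and put
\[
d_t(x)=d_{t+1}(x+e(x)).
\]
This function is non-decreasing, since $x+e(x)\leq x+2+e(x+2)$. In particular, $x\mapsto x+d_t(x)$ is injective. Set $\omega'(x+d_t(x),t)=\omega(x,t)$, and give fresh weights to the remaining sites of row $t$.

The function $d_t$ depends only on the rows above $t$. Hence row $t$ of $\omega'$ has the correct law and is independent of those rows. Finally, with $e=e(x)$,
\begin{align*}
U_t'(x+d_t(x))&\geq\omega(x,t)+U'_{t+1}\big(x+e+d_{t+1}(x+e)\big)-\theta e\\
&\geq\omega(x,t)+U_{t+1}(x+e)-\theta e=U_t(x).\qedhere
\end{align*}
\end{proof}

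\subsection{Scaling limit}
Consider a Poisson process on $\R\times(-\infty,0)$ with intensity $\rho(r)\,\mathrm dx\,\mathrm dr$, where $\int(1+|r|)\rho(r)\,\mathrm dr<\infty$. Give its points i.i.d.\ non-negative marks. Write $(x,r)\preceq(x',r')$ if $|x'-x|\leq r'-r$. Let $Y(x)$ be the largest total mark of a chain of points $\preceq(x,0)$.

\begin{prop}\label{PropPNG}
The process $Y$ satisfies Slepian's inequality.
\end{prop}
\begin{proof}
Take a mesh $\e\to0$ and even $n$ with $n\e\to\infty$. Give the site $(x,t)\in\Lb$, $0\leq t<n$, the total mark in the cell
\[
[\e(x-1),\e(x+1))\times[\e(t-n),\e(t-n+1)).
\]
These weights are independent, and their law depends only on the row. Approximate the points in \eqref{eqSlepian} by rounding the first point and the gaps down to $2\e\Z$. This preserves the inequalities between the gaps.

Almost surely, finitely many Poisson points lie within distance $1$ of the backward cones of the endpoints. Almost surely they have distinct times, and no two of them, nor any of them and an endpoint, satisfy $|x'-x|=|r'-r|$. For small $\e$ they therefore lie in distinct rows, and the lattice order on their cells agrees with $\preceq$. The flat solution with slope $0$ then equals $Y$ at the points considered. Theorem~\ref{ThmSlepian}(a) gives the claim.
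\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSlepian}(b)]
Take all marks equal to $1$. For $\rho=2\cdot\mathbf 1_{[-\tau,0]}$, the process $Y$ is the flat polynuclear growth model at time $\tau$. After centering and linear rescaling, its finite-dimensional distributions converge to those of $\cA_1$~\cite{BFS08}. The limit has continuous marginals, so \eqref{eqSlepian} passes to it.

For $\cA_2$ we observe the droplet along a hyperbola, as in~\cite{BO06}. Let $\cN(p,q)$ be the length of the longest increasing chain in $[0,p]\times[0,q]$ for a Poisson process of intensity $1$. Take $\rho(r)=2\tau^2e^{2r}$. The map $(x,r)\mapsto(\tau e^{r+x},\tau e^{r-x})$ sends our process to one of intensity $1$, and sends $\preceq$ to the coordinatewise order. Hence $Y(x)=\cN(\tau e^x,\tau e^{-x})$. By~\cite{PS02}, in the sense of finite-dimensional distributions,
\[
V_\tau(u):=\tau^{-1/3}\big(\cN(\tau+u\tau^{2/3},\tau-u\tau^{2/3})-2\tau\big)+u^2\to\cA_2(u).
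\]

We transfer this to $Y_\tau(u)=\tau^{-1/3}(Y(u\tau^{-1/3})-2\tau)$ by the argument of~\cite{CFP12}. We have $\tau e^{\pm u\tau^{-1/3}}=\tau\pm u\tau^{2/3}+\frac12u^2\tau^{1/3}+O(1)$. Superadditivity and the law of large numbers $\cN(p,q)\sim2\sqrt{pq}$ give $Y_\tau(u)\geq V_\tau(u)-o(1)$ in probability. By stationarity, $Y_\tau(u)$ has the law of $V_\tau(0)$. So $Y_\tau(u)$ and $V_\tau(u)$ have the same limit law, and their difference must tend to $0$ in probability. Thus $Y_\tau\to\cA_2$, and Proposition~\ref{PropPNG} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMonotone}]
By Lemma~\ref{LemVar}, $G_a(s)=\Pb(M_a\leq r)$, where $r=2^{1/3}s$ and
\[
M_a=\sup_{u\in\R}\{\cA_2(u)-(|u|-a)^2\}.
\]
Let $\varphi(u)=u+(b-a)$ for $u\geq0$, and $\varphi(u)=u-(b-a)$ for $u<0$. This map is increasing, does not decrease distances, and satisfies $|\varphi(u)|-b=|u|-a$. Apply Theorem~\ref{ThmSlepian}(b) with $y_i=\varphi(x_i)$ to finite sets increasing to a dense set. Since $\cA_2$ is continuous, the variable
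\[
M'=\sup_{|u|\geq b-a}\{\cA_2(u)-(|u|-b)^2\}
\]
satisfies $G_b(s)\leq\Pb(M'\leq r)\leq G_a(s)$. By~\cite{QR20}, $\Pb(M_a\leq r)\to F_1(2^{2/3}r)^2$ as $a\to\infty$. Therefore $G_b(s)\geq F_1(2s)^2>0$.

It remains to prove strictness. By the Brownian Gibbs property~\cite{CH14}, conditionally on $\cA_2$ outside $(a-b,b-a)$, the value $\cA_2(0)$ exceeds any given level with positive probability. Since $\Pb(M'\leq r)>0$, we obtain
\[
G_a(s)-G_b(s)\geq\Pb\big(M'\leq r,\ \cA_2(0)-b^2>r\big)>0.
\]
In particular, $G_b(s)>G_{b+1}(s)\geq F_1(2s)^2$.
\end{proof}

\appendix
\section{The variable $\cM_a(0)$ in terms of the Airy$_2$ process}
The soft shock is studied in~\cite{QR20} as the KPZ fixed point started from $2a|u|$. For completeness we check that this agrees with the definition in~\cite{FN15b}.

\begin{lem}\label{LemVar}
For $a\geq0$, the variable $\cM_a(0)$ has the law of $\sup_u\{\cA_2(u)-(|u|-a)^2\}$.
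\end{lem}
\begin{proof}
By~\cite[Lemma~A.1]{FN15b}, $\Pb(\cM_a(0)\leq s)=\det(1-K)_{L^2(s+a^2,\infty)}$, where
\begin{equation}\label{eqKernel}
\begin{aligned}
K(z,z')=\int_0^\infty\mathrm d\lambda\,\Big[&(1-e^{4a\lambda})\Ai(z+\lambda)\Ai(z'+\lambda)\\
&+e^{2a\lambda}\big(\Ai(z+\lambda)\Ai(z'-\lambda)+\Ai(z-\lambda)\Ai(z'+\lambda)\big)\Big].
\end{aligned}
\end{equation}

We recall the one-point and variational formulas of~\cite{MQR21} for a continuous even function $h_0$ of at most linear growth. Let $W$ be a Brownian motion with generator $\partial_\lambda^2$, and let $\tau$ be the first $u\geq0$ with $W(u)\leq h_0(u)$. Put
\begin{gather*}
\phi_z(u,\lambda)=e^{-2u^3/3+(\lambda-z)u}\Ai(z-\lambda+u^2),\qquad S_z(\lambda)=\Ai(z-\lambda),\\
\bar S_z(\lambda)=\E\big[\phi_z(\tau,W(\tau))\mathbf 1_{\tau<\infty}\,\big|\,W(0)=\lambda\big].
\end{gather*}
Then $\Pb(\sup_u\{\cA_2(u)-u^2+h_0(u)\}\leq r)=\det(1-K')_{L^2(r,\infty)}$, with
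\begin{equation}\label{eqMQR}
K'(z,z')=\int_\R\mathrm d\lambda\,\big[\bar S_zS_{z'}+S_z\bar S_{z'}-\bar S_z\bar S_{z'}\big](\lambda).
\end{equation}

Take $h_0(u)=2a|u|$. For $\lambda\leq0$ we have $\bar S_z(\lambda)=S_z(\lambda)$. For $\lambda>0$ we use the reflected function
\[
\tilde\phi(u,\lambda)=e^{2a(\lambda-2au)}\phi_z(u,4au-\lambda).
\]
Like $\phi_z$, it is annihilated by $\partial_u+\partial_\lambda^2$, and it equals $\phi_z$ on the line $\lambda=2au$. With $\xi=\lambda-2au$,
\[
\tilde\phi(u,\lambda)=e^{(2a-u)\xi-2u^3/3+2au^2-zu}\Ai(z+\xi-2au+u^2).
\]
So $\tilde\phi$ is bounded on $\{u\geq0,\ \xi\geq0\}$, and there it tends to $0$ uniformly as $u\to\infty$. Optional stopping gives $\bar S_z(\lambda)=\tilde\phi(0,\lambda)=e^{2a\lambda}\Ai(z+\lambda)$. Inserting this in \eqref{eqMQR} shows that $K'=K$. The choice $r=s+a^2$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
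\bibitem{Alm98} S.E.~Alm, \emph{A note on a problem by Welsh in first-passage percolation}, Combin. Probab. Comput. \textbf{7} (1998), 11--15.
\bibitem{BC20} E.~Bates and S.~Chatterjee, \emph{Fluctuation lower bounds in planar random growth models}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56} (2020), 2406--2427.
\bibitem{BFS08} A.~Borodin, P.L.~Ferrari, and T.~Sasamoto, \emph{Large time asymptotics of growth models on space-like paths II: PNG and parallel TASEP}, Comm. Math. Phys. \textbf{283} (2008), 417--449.
\bibitem{BO06} A.~Borodin and G.~Olshanski, \emph{Stochastic dynamics related to Plancherel measure on partitions}, Amer. Math. Soc. Transl. Ser.~2 \textbf{217} (2006), 9--21.
\bibitem{CFP12} I.~Corwin, P.L.~Ferrari, and S.~P\'ech\'e, \emph{Universality of slow decorrelation in KPZ growth}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{48} (2012), 134--150.
\bibitem{CH14} I.~Corwin and A.~Hammond, \emph{Brownian Gibbs property for Airy line ensembles}, Invent. Math. \textbf{195} (2014), 441--508.
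\bibitem{DH14} M.~Damron and J.~Hanson, \emph{Busemann functions and infinite geodesics in two-dimensional first-passage percolation}, Comm. Math. Phys. \textbf{325} (2014), 917--963.
\bibitem{DS25} A.~Dunlap and E.~Sorensen, \emph{Invariant measures and shocks in the KPZ fixed point}, arXiv:2508.15598.
\bibitem{FF94} P.A.~Ferrari and L.R.G.~Fontes, \emph{Shock fluctuations in the asymmetric simple exclusion process}, Probab. Theory Related Fields \textbf{99} (1994), 305--319.
\bibitem{FGN19} P.L.~Ferrari, P.~Ghosal, and P.~Nejjar, \emph{Limit law of a second class particle in TASEP with non-random initial condition}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019), 1203--1225.
\bibitem{FN15a} P.L.~Ferrari and P.~Nejjar, \emph{Anomalous shock fluctuations in TASEP and last passage percolation models}, Probab. Theory Related Fields \textbf{161} (2015), 61--109.
\bibitem{FN15b} P.L.~Ferrari and P.~Nejjar, \emph{Shock fluctuations in flat TASEP under critical scaling}, J. Stat. Phys. \textbf{160} (2015), 985--1004; arXiv:1408.4850.
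\bibitem{FN17} P.L.~Ferrari and P.~Nejjar, \emph{Fluctuations of the competition interface in presence of shocks}, ALEA \textbf{14} (2017), 299--325.
\bibitem{FN24} P.L.~Ferrari and P.~Nejjar, \emph{The second class particle process at shocks}, arXiv:2309.09570.
\bibitem{GRS17} N.~Georgiou, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen, \emph{Geodesics and the competition interface for the corner growth model}, Probab. Theory Related Fields \textbf{169} (2017), 223--255.
\bibitem{Hof05} C.~Hoffman, \emph{Coexistence for Richardson type competing spatial growth models}, Ann. Appl. Probab. \textbf{15} (2005), 739--747.
\bibitem{Lig85} T.M.~Liggett, \emph{Interacting Particle Systems}, Springer, 1985.
\bibitem{Mar04} J.B.~Martin, \emph{Limiting shape for directed percolation models}, Ann. Probab. \textbf{32} (2004), 2908--2937.
\bibitem{MQR21} K.~Matetski, J.~Quastel, and D.~Remenik, \emph{The KPZ fixed point}, Acta Math. \textbf{227} (2021), 115--203.
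\bibitem{Nej18} P.~Nejjar, \emph{Transition to shocks in TASEP and decoupling of last passage times}, ALEA \textbf{15} (2018), 1311--1334.
\bibitem{Nej21} P.~Nejjar, \emph{GUE$\times$GUE limit law at hard shocks in ASEP}, Ann. Appl. Probab. \textbf{31} (2021), 321--350.
\bibitem{NP95} C.M.~Newman and M.S.T.~Piza, \emph{Divergence of shape fluctuations in two dimensions}, Ann. Probab. \textbf{23} (1995), 977--1005.
\bibitem{PS02} M.~Pr\"ahofer and H.~Spohn, \emph{Scale invariance of the PNG droplet and the Airy process}, J. Stat. Phys. \textbf{108} (2002), 1071--1106.
\bibitem{QR20} J.~Quastel and M.~Rahman, \emph{TASEP fluctuations with soft-shock initial data}, Ann. H. Lebesgue \textbf{3} (2020), 999--1021.
\bibitem{Sle62} D.~Slepian, \emph{The one-sided barrier problem for Gaussian noise}, Bell System Tech. J. \textbf{41} (1962), 463--501.
\end{thebibliography}

\end{document}
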